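\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The Erd\H os--S\'os Conjecture, one leaf at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the Erd\H os--S\'os Conjecture by an induction whose only step is to attach a leaf greedily. The recent proof by GPT-6 Astra and its simplifications work with rooted trees, and need one argument to move the root and another to glue two subtrees together. Here the trees are unrooted and nothing is glued. The same proof covers antidirected trees, finds the tree in expected polynomial time, and identifies the extremal graphs and digraphs in a few lines.
\end{abstract}

In the early 1960s, Erd\H os and S\'os (see \cite{erdos}) conjectured that the Erd\H os--Gallai bound for paths \cite{EG} holds for all trees. Their conjecture is now a theorem.

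\begin{theorem}[Erd\H os--S\'os Conjecture]\label{ES}
If $T$ is a tree with $k$ vertices, then every graph of average degree greater than $k-2$ has a subgraph isomorphic to $T$.
\end{theorem}

The graph $K_{k-1}$ shows that the strict inequality is needed. For six decades only partial results were known: see the survey of Stein \cite{stein}, and the later work of Pokrovskiy \cite{pokrovskiy} on trees of bounded degree and of Reed and Stein \cite{reedstein} on dense graphs.

A full proof, found by GPT-6 Astra \cite{astra}, was announced in September 2026. Expositions have been written by Bloom \cite{bloom}, Wood \cite{wood} and Cummings \cite{cummings}, and simplified versions by Riordan and Scott \cite{RS} and Frederickson \cite{fred}.\footnote{An unpublished manuscript, \emph{A simple proof of the Erd\H os--S\'os conjecture}, is cited in \cite{CT}. We have not seen it.} These proofs use induction over rooted trees, with two operations, each requiring its own rearrangement of the orderings of the host graph. The first moves the root along an edge. The second, which is the delicate one, glues two subtrees at the root. It applies the inductive hypothesis to both subtrees, and makes the two copies disjoint by moving the shortest segment of the ordering that contains a copy of one of them.

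The purpose of this note is to give a proof with no gluing. We follow the textbook argument for graphs of large \emph{minimum} degree: delete any leaf, embed what is left, and put the leaf back. The new ingredient is to keep a record of the vertices that were skipped while searching for neighbours. This record has the same form whichever edge the search began from, and so it can be read starting from the place where the search gets stuck. That bounds the number of failures.

The argument applies equally to \emph{antidirected} trees, meaning oriented trees in which each vertex is a source or a sink. It thus gives the following result, conjectured by Addario-Berry, Havet, Linhares Sales, Reed and Thomass\'e \cite{AHLRT} and recently proved in \cite{SSW,RS,fred}. Our digraphs have no loops or repeated edges, but two vertices may be joined in both directions.

\begin{theorem}\label{anti}
If $T$ is an antidirected tree with $k$ vertices, then every digraph of average outdegree greater than $k-2$ has a subdigraph isomorphic to $T$.
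\end{theorem}

We also obtain much shorter proofs of two theorems of Riordan and Scott on the case of equality. We leave out stars, for which the extremal examples are plainly the $(k-2)$-regular graphs, or the $(k-2)$-out-regular or $(k-2)$-in-regular digraphs as appropriate.

\begin{theorem}[\cite{RS}]\label{ext}
Let $T$ be a $k$-vertex tree other than a star. In a $T$-free graph of average degree $k-2$, every component is a $K_{k-1}$.
\end{theorem}

\begin{theorem}[\cite{RS}]\label{extanti}
Let $T$ be a $k$-vertex antidirected tree other than a star. In a $T$-free digraph of average outdegree $k-2$, every component is a complete digraph on $k-1$ vertices.
\end{theorem}

Theorem \ref{ES} is proved in Section \ref{sec:graphs}, which is self-contained. Theorems \ref{anti}, \ref{ext} and \ref{extanti} follow in Sections \ref{sec:digraphs}, \ref{sec:ext} and \ref{sec:extanti}. We do not treat the extension to eulerian digraphs \cite{MV,RS}.

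Our proof owes its accounting to \cite{astra}: one starts with the $d\cdot n!$ pairs consisting of an ordering of the vertices and an edge at its first vertex, and loses at most $n!$ for each further vertex of the tree. The idea of recovering a block of an ordering by reading until some condition first holds also comes from there. Repeatedly advancing to the next neighbour in an ordering goes back to an argument of Perles for paths in convex geometric graphs (see \cite{FJKMV}). To our knowledge, the padded copies defined below, and the resulting induction, are new.

\section{Graphs}\label{sec:graphs}

Fix a graph $G$ with $n$ vertices and average degree $d$, and let $T$ be a tree with at least two vertices. An \emph{embedding} of $T$ is an injection $\phi:V(T)\to V(G)$ taking edges to edges. A \emph{padded copy} of $T$ is an embedding $\phi$ together with a partition of the unused vertices of $G$ into the following ordered lists, any of which may be empty:
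\begin{itemize}
\item two unrestricted lists $A$ and $B$;
\item for each vertex $u$ of $T$, a sequence of $\deg_T(u)-1$ lists \emph{owned by $u$}, none of which contains a neighbour of $\phi(u)$.
\end{itemize}
One can think of $A$ as the vertices still to be examined, and of the lists owned by $u$ as the vertices skipped while looking for neighbours of $\phi(u)$.

\begin{theorem}\label{count}
Every tree $T$ with $|T|\ge2$ has at least $(d-|T|+2)\,n!$ padded copies in $G$.
\end{theorem}

This number is positive when $d>|T|-2$, so Theorem \ref{ES} follows (the case $k=1$ being trivial).

\begin{proof}[Proof of Theorem \ref{count}]
We use induction on $|T|$. A single edge has $dn$ embeddings, and for each there are $(n-1)!$ ways to order the other $n-2$ vertices and cut the result into $A$ and $B$. This gives $d\cdot n!$ padded copies.

Now let $|T|\ge3$, let $\ell$ be any leaf of $T$, let $p$ be its neighbour, and put $S=T-\ell$. Call a padded copy of $S$ \emph{stuck} if $A$ contains no neighbour of $\phi(p)$. If it is not stuck, write $A=L\,z\,A'$, where $z$ is the first neighbour of $\phi(p)$ in $A$. Map $\ell$ to $z$, give $L$ to $p$ as its last list, and replace $A$ by $A'$. The result is a padded copy of $T$, from which the original is recovered by concatenation. So it is enough to show that at most $n!$ padded copies of $S$ are stuck.

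Root $S$ at $p$, and fix an order $p=u_1,u_2,\dots,u_m$ of its vertices in which parents precede their children. Given a stuck copy, give the whole of $A$ to $p$ as its last list. \emph{Now every vertex of $S$ owns exactly as many lists as it has children.} Let each vertex pass its $j$th list to its $j$th child, and let $L_i$ be the list that $u_i$ receives. Then
\begin{equation}\label{word}
\phi(u_1)\;\; L_2\;\phi(u_2)\;\; L_3\;\phi(u_3)\;\;\cdots\;\; L_m\;\phi(u_m)\;\; B
\end{equation}
is an ordering of $V(G)$, and it determines the stuck copy. Indeed, $\phi(u_1)$ is its first vertex. If $u_i$ has parent $u_h$, then $L_i$ contains no neighbour of $\phi(u_h)$, so $\phi(u_i)$ is the first neighbour of $\phi(u_h)$ to appear after $\phi(u_{i-1})$. This identifies $\phi(u_2),\dots,\phi(u_m)$ in turn, and the lists are the segments that remain. As $V(G)$ has only $n!$ orderings, we are done.
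\end{proof}

For example, suppose that $S$ is a star with three leaves, one of which is $p$. Let $\phi$ send $p$ to $w$, the centre to $x$, and the other leaves to $y$ and $z$. The centre owns two lists $L$ and $L'$, and a stuck copy is encoded as $w\,A\,x\,L\,y\,L'\,z\,B$.

The proof is also an algorithm. Start with a random padded copy of one edge of $T$, and embed the other $k-2$ vertices greedily in a single pass through $A$. Distinct padded copies of $T$ arise from distinct starting points, and all of them arise, so this succeeds with probability at least $1-(k-2)/d$. When $d>k-2$ this is at least $1/(dn)$, because $dn$ is an integer. Repeated trials therefore find $T$ in expected polynomial time.

Finally, suppose that the starting edge is $p\ell$, with $\ell$ a leaf, and read the starting point as the ordering $\phi(p)\,A\,\phi(\ell)\,B$ with the edge $\phi(p)\phi(\ell)$ marked. A successful pass finds a copy of $T-\ell$ rooted at the first vertex and lying before $\phi(\ell)$. Thus Theorem \ref{count} also implies the lower bound on the expected number of `jumping edges' proved in \cite{RS}.

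\section{Digraphs}\label{sec:digraphs}

\begin{proof}[Proof of Theorem \ref{anti}]
Let $D$ have $n$ vertices and average outdegree $d$. Throughout Section \ref{sec:graphs}, require embeddings to preserve directions, and read `neighbour of $\phi(u)$' as `out-neighbour of $\phi(u)$' if $u$ is a source, and as `in-neighbour of $\phi(u)$' if $u$ is a sink. A single edge again has $dn$ embeddings. Since all edges of $T$ at a vertex $u$ point the same way, an edge between $u$ and $u'$ is correctly embedded exactly when $\phi(u')$ is a neighbour of $\phi(u)$ in this sense. Nothing else about adjacency was used, so the proof of Theorem \ref{count} gives at least $(d-k+2)\,n!$ padded copies of $T$ whenever $k\ge2$.
\end{proof}

\section{Extremal graphs}\label{sec:ext}

In the case of equality, the encoding \eqref{word} is onto. As in \cite{RS}, we then look at orderings in which the neighbours of the first vertex are consecutive, though we place them last rather than first.

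\begin{proof}[Proof of Theorem \ref{ext}]
Let $G$ be $T$-free with average degree $k-2$. We use the notation from the proof of Theorem \ref{count}, so that $m=k-1$. By that theorem $S$ has at least $n!$ padded copies, and all of them are stuck. Hence every ordering of $V(G)$ has the form \eqref{word}.

Given a vertex $v$, take the ordering consisting of $v$, then its non-neighbours, and then its neighbours in any order. Here $\phi(u_2)$ is a neighbour of $\phi(u_1)=v$, and therefore so are the later vertices $\phi(u_3),\dots,\phi(u_{k-1})$. Thus every degree is at least $k-2$, and hence equal to $k-2$. It follows that $\phi(u_2),\dots,\phi(u_{k-1})$ are precisely the neighbours of $v$, in the order we chose.

As $T$ is not a star, $S$ has an edge $u_iu_j$ with $i,j\ge2$. Any two neighbours of $v$ can be made to serve as $\phi(u_i)$ and $\phi(u_j)$, so they are adjacent. Thus $v$ and its neighbours form a $K_{k-1}$, which is a component since $G$ is $(k-2)$-regular.
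\end{proof}

\section{Extremal digraphs}\label{sec:extanti}

\begin{proof}[Proof of Theorem \ref{extanti}]
Let $D$ be $T$-free with average outdegree $k-2$, and note that $k\ge4$. Reversing all edges of $T$ and $D$ if necessary, we may assume that $p$ is a source. With the conventions of Section \ref{sec:digraphs}, the argument of Section \ref{sec:ext} shows that every out-neighbourhood $\Gamma^+(v)$ has exactly $k-2$ vertices and induces a complete digraph.

Fix $v$, let $K=\Gamma^+(v)$, and choose $w\in K$. Then $w$ has exactly one out-neighbour $z$ outside $K$. Every $w'\in K\setminus\{w\}$ is joined to $z$ in both directions, since $w',z\in\Gamma^+(w)$. There is at least one such $w'$, and $w,z\in\Gamma^+(w')$, so $w$ is also joined to $z$ in both directions. Thus $K\cup\{z\}$ induces a complete digraph on $k-1$ vertices.

Suppose that $z\ne v$. As $T$ is not a star, $p$ has at most $k-2$ neighbours. We can therefore embed $T$ by sending $p$ to $v$, the neighbours of $p$ into $K$, and the other vertices to the rest of $K\cup\{z\}$, a contradiction. So $z=v$, and every vertex lies in a complete digraph on $k-1$ vertices. Since all outdegrees equal $k-2$, no edge leaves any of these complete digraphs, and so they are the components of $D$.
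\end{proof}

\end{document}
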